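\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\title{Weak proregularity and Hochschild cohomology of adic algebras beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mf}[1]{\mathfrak{#1}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\a}{\mf{a}}
\renewcommand{\b}{\mf{b}}
\newcommand{\m}{\mf{m}}
\newcommand{\n}{\mf{n}}
\newcommand{\p}{\mf{p}}
\newcommand{\q}{\mf{q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\K}{\opn{K}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\RHom}{\mathrm{R}\opn{Hom}}
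\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be flat noetherian algebras over a ring $\k$, with ideals $\a$ and $\b$. Shaul proved that $\a\otimes_{\k}B+A\otimes_{\k}\b$ is weakly proregular if $A/\a$ is essentially of finite type over $\k$, and asked whether this hypothesis is needed. We determine exactly the quasi-excellent rings $\k$ over which it can be dropped. If $\k$ is finitely generated over a field or over $\mathbb{Z}$, the condition is $\dim\k\le 2$. The same bound then decides whether discrete and adic Hochschild cohomology agree for all flat noetherian adic $\k$-algebras. For a flat complete noetherian local algebra with its maximal-adic topology, they agree over every base ring and for every residue field extension.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

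Throughout, rings are commutative. A \emph{flat pair} over a ring $\k$ is a pair $(A,\a)$, where $A$ is a flat noetherian $\k$-algebra and $\a\subseteq A$ is an ideal. It is \emph{adic} if $A$ is $\a$-adically complete. An adic flat pair has two enveloping algebras: the ring $A\otimes_{\k}A$, and its completion $A\wh{\otimes}_{\k}A$ at $\a^e=\a\otimes_{\k}A+A\otimes_{\k}\a$. For an $A$-module $M$, restriction of scalars gives a map from adic to discrete Hochschild cohomology,
\[
\theta_M:\RHom_{A\wh{\otimes}_{\k}A}(A,M)\to\RHom_{A\otimes_{\k}A}(A,M).
\]

Shaul \cite{Sh1} compared the two theories under the assumption that $\a^e$ is weakly proregular. He verified this assumption when $\k$ is noetherian and $A/\a$ is essentially of finite type over $\k$ \cite[Theorem 0.3]{Sh1}. In \cite[Section 2]{Sh2} he showed, for two flat pairs over any ring, that $\a\otimes_{\k}B+A\otimes_{\k}\b$ is weakly proregular if $A/\a$ is essentially of finite type. Over a field, or an absolutely flat ring, no finite type hypothesis is needed (\cite[Example 4.35]{PSY}, \cite[Proposition 2.1]{Sh2}). Whether it is needed in general is stated as an open problem in \cite[Section 2]{Sh2}. The later paper \cite{Sh3} proves a comparison theorem with no finiteness hypotheses, but it replaces $A\wh{\otimes}_{\k}A$ by a derived completion, which is a DG-ring. It therefore does not decide whether $\theta_M$ is an isomorphism.

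The answer depends on the base ring, through the following notion.

\begin{dfn}
A \emph{generic sequence} in a noetherian ring $\k$ is a sequence of primes $\m_1,\m_2,\dots$ containing a fixed minimal prime $\p$, such that $\opn{ht}(\m_i/\p)=3$ for all $i$, and each element of $\k\setminus\p$ lies in $\m_i$ for only finitely many $i$. We call $\k$ \emph{small} if it has no generic sequence and all its primes of height $3$ have perfect residue fields.
\end{dfn}

Rings of dimension at most $2$ are small, and rings of dimension at least $4$ are not (Lemma \ref{lem-generic}). Our main result is:

\begin{thm}\label{thm-main}
For a quasi-excellent ring $\k$ the following are equivalent.
\begin{enumerate}
\item For all flat pairs $(A,\a)$ and $(B,\b)$ over $\k$, the ideal $\a\otimes_{\k}B+A\otimes_{\k}\b$ is weakly proregular.
\item For every adic flat pair $(A,\a)$ over $\k$, the ideal $\a^e$ is weakly proregular.
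\item The ring $\k$ is small.
\end{enumerate}
\end{thm}

The implication (3)$\Rightarrow$(1) is part of Theorem \ref{thm-positive}, and (2)$\Rightarrow$(3) follows from Theorems \ref{thm-generic} and \ref{thm-imperfect}. Thus the finite type hypothesis can be dropped over $\mathbb{Z}[x]$, $\mathbb{C}[x,y]$, $\mathbb{C}[[x,y,z]]$ and $\mathbb{Z}_p[[x,y]]$. It cannot be dropped over $\mathbb{Z}[x,y]$, $\mathbb{C}[x,y,z]$ or $\mathbb{F}_p(t)[[x,y,z]]$. In particular, Shaul's problem has a negative answer in general.

Two further results put no bound on the dimension of the base. They are Corollary \ref{cor-local} and Theorem \ref{thm-regular} below.

\begin{thm}\label{thm-anydim}
Let $(A,\a)$ and $(B,\b)$ be flat pairs over a ring $\k$.
\begin{enumerate}
\item If $A$ is local with maximal ideal $\a$, then $\a\otimes_{\k}B+A\otimes_{\k}\b$ is weakly proregular.
\item Suppose that $\k$ is noetherian and $\k\to A$ is a regular map. Suppose also that either $B$ is a regular ring, or $\k\to B$ is regular and $\k$ is finitely generated over a field or over $\mathbb{Z}$. Then every finitely generated ideal of $A\otimes_{\k}B$ is weakly proregular.
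\end{enumerate}
\end{thm}

Section 5 returns to Hochschild cohomology and proves:

\begin{thm}\label{thm-hh}
\begin{enumerate}
\item Let $(A,\a)$ be an adic flat pair over $\k$. Assume that $\k$ is quasi-excellent and small, or that Theorem \ref{thm-anydim} applies with $(B,\b)=(A,\a)$. Then $\theta_M$ is an isomorphism for every $\a$-adically complete $A$-module $M$.
\item If $\k$ is quasi-excellent and has a generic sequence, then there is an adic flat pair $(A,\a)$ over $\k$ for which $\theta_A$ is not an isomorphism.
\end{enumerate}
\end{thm}

For complete local rings, this comparison was asked about by Buchweitz and Flenner \cite{BF}. It was proved in \cite{Sh2} for finitely generated residue field extensions, and part (1) removes that restriction. Together with Lemma \ref{lem-generic}, the theorems give:

\begin{cor}
Let $\k$ be finitely generated over a field or over $\mathbb{Z}$. The following are equivalent:
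\begin{enumerate}
\item $\dim\k\le2$.
\item $\a^e$ is weakly proregular for every adic flat pair $(A,\a)$ over $\k$.
\item $\theta_A$ is an isomorphism for every adic flat pair $(A,\a)$ over $\k$.
\end{enumerate}
\end{cor}

Among quasi-excellent rings, Theorem \ref{thm-hh} leaves one case undecided: $\k$ has dimension $3$, no generic sequence, and a prime of height $3$ with imperfect residue field. There weak proregularity fails, but we do not determine whether the Hochschild comparison does.

\section{Koszul towers and change of the base ring}

This section reduces weak proregularity to a statement over regular domains in which bounded torsion may be ignored.

A \emph{tower} is an inverse system $(X_n)_{n\ge1}$. It is \emph{pro-zero} if for each $n$ some transition map $X_N\to X_n$ vanishes. For a sequence $\f=(f_1,\dots,f_r)$ in a ring $R$ and an $R$-module $X$, let $\K(\f^n;X)$ be the tower of Koszul complexes on $f_1^n,\dots,f_r^n$, with homology $H_i(\f^n;X)$. The sequence $\f$ is \emph{weakly proregular} if $H_i(\f^n;R)$ is pro-zero for all $i>0$. This agrees with the definition in \cite{Sh1}, depends only on the radical of the ideal $(\f)$, and always holds if $R$ is noetherian \cite{Sc,PSY}.

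\begin{dfn}
Let $\k$ be a domain. A $\k$-module is \emph{bounded} if some nonzero element of $\k$ kills it. A tower $(X_n)$ is \emph{nearly zero} if for each $n$ some transition map $X_N\to X_n$ has bounded image. An \emph{isogeny} is a map with bounded kernel and cokernel.
\end{dfn}

Pro-zero towers and nearly zero towers are each closed under subquotients and extensions, and are invariant under pro-isomorphism. A map $\phi$ is an isogeny if and only if there is a map $\psi$ such that $\phi\psi$ and $\psi\phi$ are multiplication by a nonzero scalar. Hence $\k$-linear functors preserve isogenies.

\begin{rem}\label{rem-filt}
Let $C=(C^0\to\dots\to C^{r-1})$ and $K$ be complexes of $\k$-modules. Then $H_i(K\otimes_{\k}C)$ has a filtration with $r$ steps, natural in $K$, whose graded pieces are subquotients of $H_{i+l}(K\otimes_{\k}C^l)$ for $0\le l<r$.
\end{rem}

\begin{lem}\label{lem-tor}
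Let $(A,\a)$ and $(B,\b)$ be flat pairs over $\k$. Let $\mathbf{a}$ and $\mathbf{b}$ be finite sequences generating $\a$ and $\b$, and put $\f=(\mathbf{a}\otimes1,1\otimes\mathbf{b})$. Then the towers $H_i(\f^n;A\otimes_{\k}B)$ and $\Tor_i^{\k}(A/\a^n,B/\b^n)$ are pro-isomorphic.
\end{lem}
\begin{proof}
We have $\K(\f^n;A\otimes_{\k}B)=\K(\mathbf{a}^n;A)\otimes_{\k}\K(\mathbf{b}^n;B)$, and both factors are bounded complexes of flat $\k$-modules. In the K\"unneth spectral sequence, the terms $\Tor^{\k}_i(H_s(\mathbf{a}^n;A),H_t(\mathbf{b}^n;B))$ with $s+t>0$ are pro-zero, since $A$ and $B$ are noetherian. So the edge map to $\Tor_i^{\k}(A/(\mathbf{a}^n),B/(\mathbf{b}^n))$ is a pro-isomorphism. The ideals $(\mathbf{a}^n)$ and $(\mathbf{b}^n)$ are cofinal with the powers of $\a$ and $\b$.
\end{proof}

\begin{lem}\label{lem-upgrade}
Let $\k$ be a domain, let $(K_n)$ be a tower of complexes of torsion-free $\k$-modules, and fix $i$. If $H_i(K_n)$ is nearly zero and $H_i(K_n/cK_n)$ is pro-zero for all $c\ne0$, then $H_i(K_n)$ is pro-zero.
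\end{lem}
\begin{proof}
Given $n$, choose $N$ and $c\neq0$ such that $cH_i(K_N)$ maps to zero in $H_i(K_n)$. The module $H_i(K_N)/cH_i(K_N)$ embeds in $H_i(K_N/cK_N)$. So for large $N'$, the image of $H_i(K_{N'})$ in $H_i(K_N)$ lies in $cH_i(K_N)$.
\end{proof}

\begin{prop}\label{prop-devissage}
Let $\k$ be noetherian, let $R$ be a flat $\k$-algebra, and let $\f$ be a finite sequence in $R$. Suppose that $H_i(\f^n;R/\p R)$ is nearly zero over $\k/\p$ for every prime $\p$ and every $i>0$. Then $\f$ is weakly proregular.
\end{prop}
\begin{proof}
Consider the finitely generated $\k$-modules $X$ such that $H_i(\f^n;R\otimes_{\k}X)$ is pro-zero for all $i>0$. By flatness, this class is closed under extensions. Suppose it contains $\k/\q$ for all primes $\q\supsetneq\p$. By prime filtrations it then contains $\k/(\p,c)$ for all $c\notin\p$, so it contains $\k/\p$ by Lemma \ref{lem-upgrade}. By noetherian induction it contains every $\k/\p$, and hence $\k$.
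\end{proof}

Recall that an \emph{alteration} is a proper, surjective, generically finite map of integral schemes. The next argument, and the use of a blowup in Section 2, are adapted from the work of Ma, McDonald, R.G.\ and Schwede on the Brian\c{c}on--Skoda theorem \cite{MMRS}.

\begin{prop}\label{prop-descent}
Let $\k$ be a noetherian domain, $R$ a flat $\k$-algebra, $\f$ a finite sequence in $R$, and $Y\to\opn{Spec}\k$ an alteration. Suppose that $H_i(\f^n;R\otimes_{\k}\OO(U))$ is nearly zero over $\OO(U)$ for every nonempty affine open $U\subseteq Y$ and every $i>0$. Then $H_i(\f^n;R)$ is nearly zero over $\k$ for every $i>0$.
\end{prop}
\begin{proof}
Let $C$ be the \v{C}ech complex of $\OO_Y$ for a finite affine cover. It has finitely generated cohomology, and the unit $\k\to C$ splits in the derived category after tensoring with the fraction field. Clearing denominators gives a morphism $C\to\k$ whose composite with the unit is some $c\ne0$. Hence $c$ kills the kernel of
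\[
H_i(\f^n;R)\to H_i(\K(\f^n;R)\otimes_{\k}C).
\]
Every nonzero element of $\OO(U)$ divides a nonzero element of $\k$. So for $i>0$ the target is nearly zero over $\k$, by Remark \ref{rem-filt}.
\end{proof}

\section{Weak proregularity in colimits of regular rings}

In a regular ring, Koszul towers die after a number of steps that depends only on the length of the sequence. To see this we use Bhatt's theorem \cite[Theorem 1.2]{Bh}: if $S$ is a regular noetherian ring and $Y\to\opn{Spec}S$ is proper and surjective, then $S\to\mathrm{R}\Gamma(Y,\OO_Y)$ splits in the derived category of $S$.

\begin{prop}\label{prop-uniform}
Let $S$ be a filtered colimit of regular noetherian rings, and let $\f$ be a sequence of length $r\geq 1$ in $S$. Then $H_i(\f^{2^rn};S)\to H_i(\f^n;S)$ is zero for all $i,n\ge1$. In particular, every finitely generated ideal of $S$ is weakly proregular.
\end{prop}
\begin{proof}
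The assertion passes to filtered colimits and finite products, so let $S$ be a regular domain. We may assume $(\f)\ne0$. The blowup of $(\f)$ is covered by at most $r$ standard affine charts. Let $C$ be the \v{C}ech complex of this cover.

On an intersection $U$ of charts, some nonzero $f_j$ divides all of $f_1,\dots,f_r$. For $i>0$, the map $\K(\f^{2m};\OO(U))\to\K(\f^m;\OO(U))$ therefore sends an $i$-cycle to an element of the form $f_j^mw$. Since $\OO(U)$ is a domain, $w$ is a cycle, and so $f_j^mw$ is a boundary.

It follows that $H_i(\K(\f^{2m};S)\otimes_S C)\to H_i(\K(\f^m;S)\otimes_S C)$ vanishes on the graded pieces of the filtration in Remark \ref{rem-filt}. A composite of $r$ such maps is zero. Finally, $H_i(\f^n;S)$ embeds in $H_i(\K(\f^n;S)\otimes_S C)$ by Bhatt's theorem.
\end{proof}

\begin{thm}\label{thm-regular}
Let $\k\to A$ be a regular map of noetherian rings, and let $B$ be a noetherian $\k$-algebra. Every finitely generated ideal of $R=A\otimes_{\k}B$ is weakly proregular in each of the following cases:
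\begin{enumerate}
\item $B$ is a regular ring.
\item $\k\to B$ is regular, and $\k$ is finitely generated over a field or over $\mathbb{Z}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Popescu's theorem \cite[Tag 07GC]{St}, a regular map is a filtered colimit of smooth maps. In case (1), $R$ is thus a filtered colimit of smooth $B$-algebras, and Proposition \ref{prop-uniform} applies.

In case (2), $R$ is a filtered colimit of smooth $\k$-algebras. Each $\opn{Spec}\k/\p$ has an alteration $Y$ which is a regular scheme \cite[Theorems 4.1 and 8.2]{dJ}. Proposition \ref{prop-uniform} applies to $R\otimes_{\k}\OO(U)$ for each affine open $U\subseteq Y$. We conclude by Propositions \ref{prop-descent} and \ref{prop-devissage}.
\end{proof}

\section{Small base rings}

In this section we prove weak proregularity over small rings. We first relate smallness to dimension.

\begin{lem}\label{lem-generic}
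Let $\k$ be a noetherian ring.
\begin{enumerate}
\item If $\dim\k\ge4$, then some localization of $\k$ has dimension $3$ and has a generic sequence. In particular, $\k$ has a generic sequence.
\item If $\k$ is finitely generated over a field or over $\mathbb{Z}$, and $\dim\k=3$, then $\k$ has a generic sequence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Localize so that $\k$ is local of dimension $4$. Choose a prime $\p$ with $\dim\k/\p=4$, and a system of parameters $a,b,c,d$ of $\k/\p$. For $N\ge1$, the elements
\[
b-a^N,\quad c-a^{N^2},\quad d-a^{N^3},\quad a
\]
are again a system of parameters. Cut by the first three in turn, each time keeping a component of maximal dimension. This gives a prime $\m_N$ that contains them, with $\opn{ht}(\m_N/\p)=3$ and $a\notin\m_N$.

Let $g\notin\p$, so that $\dim\k/(\p,g)\le3$. By the Coquand--Lombardi characterization of Krull dimension \cite{CL}, the ring $\k/(\p,g)$ has a relation
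\[
d^{e_3}\bigl(c^{e_2}\bigl(b^{e_1}\bigl(a^{e_0}(1+r_0a)+r_1b\bigr)+r_2c\bigr)+r_3d\bigr)=0.
\]
Suppose that $g\in\m_N$ and that $N$ exceeds all the $e_l$. In the local domain $\k/\m_N$ the left side is then a unit times a power of $a$, which is impossible. So $(\m_N)$ is a generic sequence, and it remains one in the three-dimensional ring $\k[1/a]$.

(2) We may assume that $\k$ is a domain. It is Jacobson and its maximal ideals have height $3$. If $\k$ is countable, list its nonzero elements $g_1,g_2,\dots$ and choose a maximal ideal $\m_i$ not containing $g_1\cdots g_i$. This settles the case of $\mathbb{Z}$.

Over a field $K$, let $K_0\subseteq\overline{K}$ be the algebraic closure of the prime field. The countable case gives a generic sequence of points of $K_0^3$. It stays generic for $\overline{K}[x,y,z]$, as one sees by expanding coefficients in a $K_0$-basis of $\overline{K}$. Contract it to a Noether normalization $K[x,y,z]\subseteq\k$, and lift it to $\k$. The lift is generic because every nonzero element of $\k$ divides a nonzero polynomial.
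\end{proof}

Until Theorem \ref{thm-positive}, let $\k$ be a regular domain of dimension at most $3$, with fraction field $F$. The functor $T=\Tor_3^{\k}$ is left exact in each variable. Let $\overline{X}$ denote a $\k$-module $X$ modulo its torsion. If $X$ is finitely generated over some noetherian $\k$-algebra, its torsion is bounded, so $X\to\overline{X}$ is an isogeny.

\begin{lem}\label{lem-decomp}
For $\k$-modules $X,X'$ we have $\Tor_i^{\k}(\overline{X},\overline{X'})=0$ for $i\ge2$, and there is a natural isomorphism
\[
\Tor_1^{\k}(\overline{X},\overline{X'})\cong\bigoplus_{\opn{ht}\m=3}T\bigl(H^1_{\m}(\overline{X}),H^1_{\m}(\overline{X'})\bigr).
\]
\end{lem}
\begin{proof}
Put $Q=(F\otimes_{\k}X)/\overline{X}$ and define $Q'$ similarly. Since $F$-modules are flat, $\Tor_i^{\k}(\overline{X},\overline{X'})\cong\Tor_{i+2}^{\k}(Q,Q')$ for $i\geq 1$. This vanishes for $i\ge2$.

We claim that $T(Z,-)=0$ if $\Gamma_{\m}Z=0$ for all $\m$ of height $3$. We may assume that $(\k,\m)$ is local of dimension $3$, and test on the modules $\k/\p$. For $\p\ne\m$ these have projective dimension at most $2$, and $T(Z,\k/\m)\cong\opn{Hom}_{\k}(\k/\m,Z)=0$. This proves the claim.

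Apply it to $Q/\bigoplus_{\m}\Gamma_{\m}Q$ and to the same quotient of $Q'$. We get $T(Q,Q')=\bigoplus_{\m}T(\Gamma_{\m}Q,\Gamma_{\m}Q')$. Finally, $\Gamma_{\m}Q=H^1_{\m}(\overline{X})$.
\end{proof}

In dimension at most $2$ the sum is empty, and nothing more is needed. For the next two lemmas, let $(\k,\m)$ be regular local of dimension $3$, and put
\[
h=H^1_{\m},\qquad \tau(X,X')=T(h(X),h(X')).
\]
If $X$ and $X'$ are finitely generated over noetherian $\k$-algebras, there are natural isogenies
\begin{equation}\label{eqn-isog}
\Tor_1^{\k}(X,X')\to\tau(\overline{X},\overline{X'})\leftarrow\tau(X,X').
\end{equation}
Call a flat pair $(A,\q)$ a \emph{curve} if $A$ is complete local, $\k\to A$ is local, $\q$ is prime, $\dim A/\q=1$, and $\m A\not\subseteq\q$.

\begin{lem}\label{lem-tocurves}
Let $(A,J)$ be a flat pair. There are finitely many curves $(A_j,\q_j)$, $\k$-algebra maps $A\to A_j$, and $\q_j$-primary ideals $J_j\supseteq JA_j$, such that $h(A/J)\to\bigoplus_jh(A_j/J_j)$ has bounded kernel.
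\end{lem}
\begin{proof}
We use two facts about a finitely generated $A$-module $X$.

(a) If $X'\subseteq X$, then $h(X')\to h(X)$ has bounded kernel, because $\Gamma_{\m}(X/X')$ is bounded.

(b) The set $\opn{Ass}_Ah(X)$ is finite. Indeed, we may assume $\Gamma_{\m}X=0$ and choose an $X$-regular element $x\in\m$. Then $(0:_{h(X)}x)\cong\Gamma_{\m}(X/xX)$ is a finitely generated essential submodule of $h(X)$.

Let $X=A/J$. For $\Sigma\subseteq\opn{Ass}_Ah(X)$, the kernel of
\begin{equation}\label{eqn-loc}
h(X)\to\bigoplus_{P\in\Sigma}h(X)\otimes_A\wh{A_P}=\bigoplus_{P\in\Sigma}h(\wh{A_P}/J\wh{A_P})
\end{equation}
has no associated prime in $\Sigma$. Taking all associated primes, which contain $\m A$, reduces the lemma to the case where $(A,\n)$ is complete local and $\k\to A$ is local.

In that case we use induction on $\dim X$. By (a) and primary decomposition, we may assume that $J$ is primary. If $\m A\subseteq\sqrt J$, then $h(X)=0$. Otherwise $\Gamma_{\m}X=0$ and $\dim X\geq 1$. If $\dim X=1$, then $(A,\sqrt{J})$ is already a curve.

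Let $\dim X\ge2$, and take $\Sigma=\opn{Ass}_Ah(X)\setminus\{\n\}$. The kernel of \eqref{eqn-loc} lies in $\Gamma_{\n}h(X)$, which equals $H^1_{\n}(X)$ since $\Gamma_{\m}X=0$. The ring $A$ is complete and the only associated prime of $X$ has dimension at least $2$. So $H^1_{\n}(X)$ has finite length, by Grothendieck's finiteness theorem \cite[9.5.2]{BS}, and is bounded. The rings $\wh{A_P}/J\wh{A_P}$ have smaller dimension than $X$, so the induction hypothesis applies to them.
\end{proof}

\begin{lem}\label{lem-curves}
Assume that $\k$ is quasi-excellent with perfect residue field. For any curves $(A,\q)$ and $(B,\mf{r})$, the tower $\tau(A/\q^n,B/\mf{r}^n)$ is nearly zero.
\end{lem}
\begin{proof}
Let $L$ be the residue field of $A$. Choose a flat complete noetherian local $\k$-algebra $\k'$ with $\k'/\m\k'=L$ \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}. It is a regular ring. Since $L$ is separable over $\k/\m$, it is formally smooth over $\k$ \cite[Theorem 28.10]{Ma}. So there is a local $\k$-algebra map $\k'\to A$ inducing the identity on $L$. By Andr\'e's theorem \cite{An}, a formally smooth local map of noetherian local rings with quasi-excellent source is regular. Thus $\k\to\k'$ is regular.

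The ring $A$ is flat over $\k'$, since $\Tor_1^{\k'}(L,A)=\Tor_1^{\k}(\k/\m,A)=0$. Each $A/\q^n$ is finite over $\k'$, since $A/(\q^n+\m A)$ is finite over $L$ and $\k'$ is complete. Put $\q'=\q\cap\k'$, so that $\dim\k'/\q'=1$, and choose $x\in\m$ outside $\q$.

\emph{Claim.} For each $t$ there are $N\ge t$ and $e,l\geq 0$ such that $x^l$ times the projection $A/\q^N\to A/\q^t$ factors $\k'$-linearly through $(\k'/\q'^t)^e$.

These modules are finite over $\k'$, so it suffices to factor the projection after inverting $x$. This amounts to localizing at $\q$ and $\q'$. Let $O=(\k'/\q'^t)_{\q'}$. This is an artinian local ring; denote its residue field by $\lambda$ and its Matlis duality by $(-)^{\vee}$. The ring $C=A_{\q}/\q'^tA_{\q}$ is flat over $O$, and each $C_N=C/\q^NC$ has finite length over $O$. The tower
\[
\Tor_1^O(\lambda,C_N)=\Tor_1^C(\lambda\otimes_OC,C_N)
\]
is pro-zero by the Artin--Rees lemma. Hence $E=\varinjlim C_N^{\vee}$ satisfies $\Ext^1_O(\lambda,E)=0$. So $E$ is injective, and is a direct sum of copies of $O^{\vee}$. The submodule $C_t^{\vee}$ lies in a finite subsum $(O^{\vee})^e$, which lies in some $C_N^{\vee}$. Dualizing factors the projection as $C_N\to O^e\to C_t=(A/\q^t)_{\q}$. This proves the claim.

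Construct $(\k'',\mf{r}'')$ from $(B,\mf{r})$ in the same way. By Theorem \ref{thm-regular}(1), Lemma \ref{lem-tor} and \eqref{eqn-isog}, for each $n$ there is $t\ge n$ such that
\begin{equation}\label{eqn-model}
\tau(\k'/\q'^t,\k''/\mf{r}''^t)\to\tau(\k'/\q'^n,\k''/\mf{r}''^n)
\end{equation}
has bounded image. By the claim, for large $N$ the projection $A/\q^N\to A/\q^n$, multiplied by a nonzero element of $\k$, factors through $(\k'/\q'^t)^e$. Since $\q'^n$ kills $A/\q^n$, it factors through the projection $(\k'/\q'^t)^e\to(\k'/\q'^n)^e$. The same holds for $B$. So the map $\tau(A/\q^N,B/\mf{r}^N)\to\tau(A/\q^n,B/\mf{r}^n)$, multiplied by a nonzero element of $\k$, factors through a direct sum of copies of \eqref{eqn-model}.
\end{proof}

\begin{prop}\label{prop-nearly}
Let $\k$ be a small quasi-excellent regular domain, and let $(A,\a)$, $(B,\b)$ be flat pairs over $\k$. Then $\Tor_i^{\k}(A/\a^n,B/\b^n)$ is nearly zero for all $i>0$.
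\end{prop}
\begin{proof}
We have $\dim\k\le3$ by Lemma \ref{lem-generic}. By Lemma \ref{lem-decomp}, only $i=1$ needs proof. Fix $n$ and put $X=\overline{A/\a^n}$. Suppose that $\opn{ht}\m=3$, that $H^1_{\m}(X)\ne0$, and that $0\ne c\in\m$. Then
\[
\Gamma_{\m}(X/cX)\cong(0:_{H^1_{\m}(X)}c)\ne0,
\]
so $\m$ is the contraction of one of the finitely many associated primes of the $A$-module $X/cX$. Infinitely many such $\m$ would therefore form a generic sequence. So at level $n$, only finitely many summands in Lemma \ref{lem-decomp} are nonzero.

We may thus treat one summand at a time. By \eqref{eqn-isog}, it remains to show that $\tau(A/\a^n,B/\b^n)$ is nearly zero when $\k$ is local of dimension $3$ with perfect residue field.

Apply Lemma \ref{lem-tocurves} to $(A,\a^n)$ and $(B,\b^n)$, obtaining $(A_j,\q_j,J_j)$ and $(B_l,\mf{r}_l,J'_l)$. Since $T$ is left exact, the map
\[
\tau(A/\a^n,B/\b^n)\to\bigoplus_{j,l}\tau(A_j/J_j,B_l/J'_l)
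\]
has bounded kernel. Choose $s\geq n$ with $\q_j^s\subseteq J_j$ and $\mf{r}_l^s\subseteq J'_l$ for all $j,l$. For $N\ge s$, the composite of this map with the transition map from level $N$ factors through
\[
\bigoplus_{j,l}\tau(A_j/\q_j^N,B_l/\mf{r}_l^N)\to\bigoplus_{j,l}\tau(A_j/\q_j^s,B_l/\mf{r}_l^s).
\]
By Lemma \ref{lem-curves}, this has bounded image for large $N$.
\end{proof}

We can now allow singular base rings. Only the part of the base that lies under the ideal matters.

\begin{thm}\label{thm-positive}
Let $(A,\a)$ and $(B,\b)$ be flat pairs over a noetherian ring $\k$. Let $I=\a\otimes_{\k}B+A\otimes_{\k}\b$, and let $\mf{c}$ be its preimage in $\k$. If $\k$, or merely $\k/\mf{c}$, is quasi-excellent and small, then $I$ is weakly proregular.
\end{thm}
\begin{proof}
Let $R=A\otimes_{\k}B$ and let $\f$ be as in Lemma \ref{lem-tor}. We check the hypothesis of Proposition \ref{prop-devissage}. If $\p\not\supseteq\mf{c}$, then $H_i(\f^n;R/\p R)$ is bounded over $\k/\p$, since a power of $I$ kills it.

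Let $\p\supseteq\mf{c}$. A small ring has dimension at most $3$, so its quotients by primes are small. We may therefore replace $\k$ by $\k/\p$, and assume that $\k$ is a small quasi-excellent domain. By Cossart and Piltant \cite[Theorem 1.1]{CP}, a quasi-excellent domain of dimension at most $3$ admits a proper birational map $Y\to\opn{Spec}\k$ with $Y$ regular.

Let $U\subseteq Y$ be a nonempty affine open. Then $\OO(U)$ is a quasi-excellent regular domain, and we claim it is small. By the dimension inequality \cite[Theorem 15.5]{Ma}, a prime of height $3$ in $\OO(U)$ lies over a prime of height $3$ in $\k$, with algebraic residue field extension. So its residue field is perfect. Also $\OO(U)[1/c]=\k[1/c]$ for some nonzero $c\in\k$, so a generic sequence in $\OO(U)$ would give one in $\k$.

The base changes of $(A,\a)$ and $(B,\b)$ to $\OO(U)$ are flat pairs. By Proposition \ref{prop-nearly} and Lemma \ref{lem-tor}, the towers $H_i(\f^n;R\otimes_{\k}\OO(U))$ are nearly zero for $i>0$. Proposition \ref{prop-descent} finishes the proof.
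\end{proof}

\begin{cor}\label{cor-local}
Let $(A,\a)$ and $(B,\b)$ be flat pairs over an arbitrary ring $\k$. If $A$ is local with maximal ideal $\a$, then $\a\otimes_{\k}B+A\otimes_{\k}\b$ is weakly proregular.
\end{cor}
\begin{proof}
Let $\p$ be the preimage of $\a$ in $\k$. The map $\k_{\p}\to A$ is faithfully flat, so $\k_{\p}$ is noetherian. We have $A\otimes_{\k}B=A\otimes_{\k_{\p}}B_{\p}$. Apply Theorem \ref{thm-positive} over $\k_{\p}$, where $\k_{\p}/\mf{c}$ is a field or zero.
\end{proof}

\section{Enveloping algebras that are not weakly proregular}

A ring can fail to be small in two ways, and we give a construction for each. In both we may replace $\k$ by a localization, since this affects neither flatness over $\k$ nor the enveloping algebra.

\begin{thm}\label{thm-generic}
Let $\k$ be a quasi-excellent ring with a generic sequence. Then there is an adic flat pair $(A,\a)$ over $\k$ such that $\a^e$ is not weakly proregular. If $\k$ is a domain, $A$ can be taken to be a regular domain of dimension $3$.
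\end{thm}

We build an algebra $C_i$, essentially of finite type, over each member $\m_i$ of the sequence. Its Tor tower is pro-zero but survives for $i$ steps. We then glue the $C_i$ into one noetherian ring. The gluing follows the classical method of intersecting local rings inside a common ring of fractions; see \cite{HRW} for that method.

\begin{proof}
By Lemma \ref{lem-generic}(1) we may assume $\dim\k=3$. Let $(\m_i)$ be a generic sequence, with minimal prime $\p$. Invert an element outside $\p$ and pass to a subsequence. We may then assume that $\p$ is nilpotent, that $\k/\p$ is regular, that each $\p^l/\p^{l+1}$ is free over $\k/\p$, and that the $\m_i$ are distinct maximal ideals. Now $\k$ is Cohen--Macaulay, and its total ring of fractions is the artinian local ring $F=\k_{\p}$.

\emph{Step 1: the local pieces.} Fix $i$, and choose $x,y,z\in\m_i$ giving a regular system of parameters of $(\k/\p)_{\m_i}$. Let $G_i$ be the localization of $\k[s,t]$ at the prime $\m_i\k[s,t]$. Put
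\[
C_i=G_i[u,v]/\bigl(u^i-(y-xs),\ v^i-(z-xt)\bigr),\qquad W_i=C_i/(u,v)=G_i/(y-xs,\ z-xt).
\]
The ring $C_i$ is local and finite free over $G_i$. So it is flat over $\k$ and Cohen--Macaulay of dimension $3$. Its maximal ideal is generated by $\p,u,v,x$, so $u,v,x$ is a regular sequence.

The ring $W_i/\p W_i$ is a discrete valuation ring with uniformizer $x$. The ring $W_i[1/x]$ is a localization of $\k[1/x]$ whose reduction modulo $\p$ is a field, so it equals $F$. Thus $W_i\subseteq F$, and every element of $F/W_i$ is killed by a power of $\m_i$.

Put $C_{i,n}=C_i/(u,v)^n$ and $P_n=F[u,v]/(u,v)^n$. The associated graded ring of $C_i$ for $(u,v)$ is $W_i[u,v]$. Hence $C_{i,n}$ embeds in $C_{i,n}\otimes_{\k}F=P_n$, compatibly with $n$. The quotient $Q_{i,n}=P_n/C_{i,n}$ is a finite extension of copies of $F/W_i$.

Let $T_{i,n}=\Tor_1^{\k}(C_{i,n},C_{i,n})$. For $n\le i$, the defining equations show that $C_{i,n}=W_i[u,v]/(u,v)^n$ as a $\k$-algebra. So $C_{i,n}\to W_i$ has a $\k$-linear section, and
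\begin{equation}\label{eqn-onto}
T_{i,n}\to T_{i,1}\ \text{ is surjective for } n\le i.
\end{equation}

Moreover $T_{i,1}\ne0$. Indeed, the Koszul complex of $y-xs,z-xt$ over $G_i$ is a $\k$-flat resolution of $W_i$, so $T_{i,1}=H_1(y-xs,z-xt;G_i\otimes_{\k}W_i)$. In the noetherian ring $G_i\otimes_{\k}W_i$, both elements are multiples of $x$. The element $x$ is not a unit there, as one sees modulo $\m_i$. At a minimal prime of $x$, which has height at most $1$, the two elements cannot form a regular sequence. So their $H_1$ is nonzero.

\emph{Step 2: gluing.} Put $A_n=\bigcap_iC_{i,n}\subseteq P_n$. An element of $P_n$ has a denominator in $\k\setminus\p$, so by genericity it lies in $C_{i,n}$ for almost all $i$. This gives a sequence
\begin{equation}\label{eqn-glue}
0\to A_n\to P_n\to\bigoplus_iQ_{i,n}\to0.
\end{equation}
It is exact on the right, because by the Chinese remainder theorem every $\k$-submodule of $\bigoplus_iQ_{i,n}$ is the direct sum of its projections. Localizing \eqref{eqn-glue} gives
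\begin{equation}\label{eqn-stalks}
(A_n)_{\m_i}=C_{i,n},\qquad (A_n)_{\q}=P_n\ \text{ for all other primes $\q$ of $\k$}.
\end{equation}
It follows that $A_{n+1}/(u,v)^n=A_n$. Put $A=\varprojlim A_n$ and $\a=(u,v)A$. Then $A$ is $\a$-adically complete and $A/\a^n=A_n$ \cite[Tag 09B8]{St}.

Let $D=A_1$. By \eqref{eqn-stalks}, each $D/\m_iD$ is a field, $D/\p D$ embeds in the field $F/\p F$, and no prime of $D$ lies over any other prime of $\k$. So the primes of $D$ are $\p D$ and the $\m_iD$. They are finitely generated, so $D$ is noetherian by Cohen's theorem. Hence $A$ is noetherian \cite[Tag 05GH]{St}.

The maximal ideals of $A$ are the ideals $\m_iA+\a$. By \eqref{eqn-stalks}, the completion of $A$ at $\m_iA+\a$ is the completion of the local ring $C_i$. Therefore $A$ is flat over $\k$, and $\K(u,v;A)$ is a resolution of $D$. If $\p=0$, then $A\subseteq F[[u,v]]$ is a regular domain of dimension $3$.

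\emph{Step 3: the Tor tower.} For $j>0$, the $\k$-module $\Tor_j^{\k}(A_n,A_n)$ is supported at the maximal ideals $\m_i$, by \eqref{eqn-stalks}. So it is the direct sum of its localizations:
\begin{equation}\label{eqn-torsum}
\Tor_j^{\k}(A/\a^n,A/\a^n)=\bigoplus_i\Tor_j^{\k}(C_{i,n},C_{i,n}).
\end{equation}
For $j=1$, the map from level $n$ to level $1$ is nonzero on every summand with $i\ge n$, by \eqref{eqn-onto}. By Lemma \ref{lem-tor}, $\a^e$ is not weakly proregular.
\end{proof}

The second construction takes place over a single prime.

\begin{thm}\label{thm-imperfect}
Let $\k$ be a noetherian ring with a prime of height $3$ whose residue field is imperfect. Then there is an adic flat pair $(A,\a)$ over $\k$, with $A$ a complete local ring, such that $\a^e$ is not weakly proregular.
\end{thm}

We detect the failure by local cohomology. Let $(\k,\m)$ be noetherian local, and let $\check{C}$ be the infinite dual Koszul complex on generators of an $\m$-primary ideal. Up to quasi-isomorphism, $\check{C}\otimes_{\k}-$ does not depend on this choice. For a sequence $\f$ in a $\k$-algebra $R$ and an $R$-module $X$, put
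\[
\Phi_n(X)=H_1\bigl(\check{C}\otimes_{\k}\K(\f^n;X)\bigr).
\]
If $\f$ is weakly proregular in $R$, then $\Phi_n(R)$ is pro-zero by Remark \ref{rem-filt}.

We begin with a regular base. Let $V$ be a complete discrete valuation ring with uniformizer $x$ and residue characteristic $p$. Let $\gamma\in V$ be an element whose residue class is not a $p$-th power. Let $V'$ be the completion of $V[\gamma^{1/p^{\infty}}]$, which is a discrete valuation ring with uniformizer $x$. Put
\[
\k_0=V[[y,z]],\quad A_0=V'[[y,z]],\quad R_0=A_0\otimes_{\k_0}A_0,\quad S=V'\otimes_VV'.
\]
For $\phi,\psi\in xV'$, put
\[
y'=y-\phi\otimes1,\quad z'=z-\psi\otimes1,\quad \eta=1\otimes\phi-\phi\otimes1,\quad \zeta=1\otimes\psi-\psi\otimes1.
\]
The sequence $\f=(y',z',\eta,\zeta)$ generates $(y-\phi,z-\psi)^e\subseteq R_0$.

\begin{lem}\label{lem-series}
There are series $\phi$ and $\psi$, whose terms have the form $x^N\gamma^{\rho}$ with $N\geq 1$ and $\rho\in\mathbb{N}[1/p]$, such that $\Phi_n(R_0)$ is not nearly zero over $\k_0$.
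\end{lem}
\begin{proof}
\emph{Step 1: a non-containment.} Let $O=V'[[\varepsilon]]$, with maximal ideal $\n$. For $j=p^i\geq 2$ and $N\ge1$, put
\[
\eta_0=x^N\bigl((1+\varepsilon)^j-1\bigr),\qquad \zeta_0=x^{jN}\varepsilon.
\]
We claim that $(\eta_0\zeta_0)^{j-1}\notin(\eta_0^j,\zeta_0^j)$. Write $\eta_0=gg_1$ and $\zeta_0=gg_2$, where $g=x^N\varepsilon$, $g_2=x^{(j-1)N}$, and $g_1$ is a distinguished polynomial of degree $j-1$ in $\varepsilon$. Since $g_1,g_2$ is a regular sequence, the containment would force $g^{j-2}\in(g_1,g_2)$. But $O/(g_1,g_2)$ is free over $V'/(x^{(j-1)N})$ with basis $1,\dots,\varepsilon^{j-2}$, so $g^{j-2}=x^{(j-2)N}\varepsilon^{j-2}$ is nonzero in it. This proves the claim.

By Krull's intersection theorem there is $M=M(j,N)>N$ such that
\[
(\eta_0\zeta_0)^{j-1}\notin J:=(\eta_0^j,\zeta_0^j)+\n^M.
\]
Note that $(1+\varepsilon)^{p^M}-1\in\n^M$, because $p\in\n$.

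\emph{Step 2: the series.} Define $N_1=q_0=1$, $N_{i+1}=M(p^i,N_i)$ and $q_i=p^{N_{i+1}}q_{i-1}$. With $\alpha_i=\gamma^{1/q_i}$, put
\[
\phi=\sum_{i\ge1}x^{N_i}\alpha_i^{p^i},\qquad \psi=\sum_{i\ge1}x^{p^iN_i}\alpha_i.
\]
Fix $i$, and use the notation of Step 1 with $j=p^i$, $N=N_i$ and $M=N_{i+1}$. Setting $1+\varepsilon=\alpha_i^{-1}\otimes\alpha_i$ identifies
\[
S_i:=V'\otimes_VV[\alpha_i]=O/\bigl((1+\varepsilon)^{q_i}-1\bigr).
\]
This is a Gorenstein local ring of dimension $1$, and the injective hull of its residue field is $S_i[1/x]/S_i$. The ring $O/J$ is an artinian quotient of $S_i$. By Matlis duality there is $w\in S_i[1/x]/S_i$ with $Jw=0$ and $(\eta_0\zeta_0)^{j-1}w\ne0$. As $S$ is faithfully flat over $S_i$, we may regard $S_i[1/x]/S_i$ as a submodule of $S[1/x]/S$.

The $i$-th terms of $\phi$ and $\psi$ contribute $(\alpha_i^j\otimes1)\eta_0$ and $(\alpha_i\otimes1)\zeta_0$ to $\eta$ and $\zeta$. For $l<i$, the element $\alpha_l$ is a power of $\alpha_i^{p^M}$, so the earlier terms contribute multiples of $(1+\varepsilon)^{p^M}-1$. The later terms contribute elements of $x^MS$. Both of these contributions kill $w$. Therefore
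\begin{equation}\label{eqn-w}
\eta^jw=\zeta^jw=0,\qquad(\eta\zeta)^{j-1}w\ne0.
\end{equation}

\emph{Step 3: the tower.} Let $\m$ be the maximal ideal of $\k_0$. The only cohomology of $\check{C}\otimes_{\k_0}R_0$ is $H=H^3_{\m}(\k_0)\otimes_{\k_0}R_0$, in degree $3$. We have $R_0/\m^lR_0=S\otimes_V\k_0/\m^l$ for all $l$, and $(x,y,z)=(x,y',z')$ in $S[y,z]=S[y',z']$. So
\[
H=H^3_{(x,y',z')}(S[y',z'])=\bigoplus_{a,b\ge1}(S[1/x]/S)\,y'^{-a}z'^{-b}.
\]
Thus $\Phi_n(R_0)=H_4(\f^n;H)=(0:_H\f^n)$, and the transition map to level $1$ is multiplication by $(y'z'\eta\zeta)^{n-1}$. By \eqref{eqn-w}, the element $wy'^{-j}z'^{-j}$ lies in $\Phi_j(R_0)$ and has nonzero image in $\Phi_1(R_0)$. Since $j=p^i$ is arbitrarily large, $\Phi_n(R_0)$ is not pro-zero.

For $0\ne c\in\k_0$, the ring $\k_0/(c)$ is excellent of dimension at most $2$. By Theorem \ref{thm-positive}, $\f$ is weakly proregular in $R_0/cR_0$, so $\Phi_n(R_0/cR_0)$ is pro-zero. By Lemma \ref{lem-upgrade}, $\Phi_n(R_0)$ cannot be nearly zero.
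\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-imperfect}]
We may assume that $(\k,\m)$ is local of dimension $3$ with imperfect residue field. Choose a prime $P\subseteq\wh{\k}$ such that $\k_1=\wh{\k}/P$ has dimension $3$. By the Cohen structure theorem \cite[Theorem 29.4]{Ma}, $\k_1$ is finite over a subring $\k_0=V[[y,z]]$ as above, with the same residue field. Choose $\gamma\in V$ as above, and lift $x,y,z,\gamma$ to $\wh{\k}$.

Let $A$ be the $\m$-adic completion of $\varinjlim_e\wh{\k}[\Gamma_e]/(\Gamma_e^{p^e}-\gamma)$, where $\Gamma_e\mapsto\Gamma_{e+1}^p$. The colimit is flat over $\wh{\k}$, and its reduction modulo $\m$ is a field. So $A$ is a complete noetherian local ring, flat over $\wh{\k}$. Also $A/PA=\k_1\otimes_{\k_0}A_0$. Define $\phi,\psi\in A$ by the series of Lemma \ref{lem-series}, and put $u=y-\phi$, $v=z-\psi$ and $\a=(u,v)$. The sequence
\[
\f=(u\otimes1,\ v\otimes1,\ u\otimes1-1\otimes u,\ v\otimes1-1\otimes v)
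\]
generates $\a^e$ in $R=A\otimes_{\k}A$. Put $R'=A\otimes_{\wh{\k}}A$. Then $R'/PR'=\k_1\otimes_{\k_0}R_0$, and in this ring $\f$ agrees with the sequence of Lemma \ref{lem-series}.

Suppose that $\a^e$ is weakly proregular. The rings $R$ and $R'$ are flat over $\k$ and agree modulo every power of $\m$. So $\check{C}\otimes_{\k} R\to\check{C}\otimes_{\k} R'$ is a quasi-isomorphism, and $\Phi_n(R')\cong\Phi_n(R)$ is pro-zero.

As $P$ is a minimal prime, there is an exact sequence of $\wh{\k}$-modules $0\to\k_1\to\wh{\k}\to X\to0$. The kernel of the induced map $\Phi_n(R'/PR')\to\Phi_n(R')$ is a quotient of $H_2(\check{C}\otimes_{\k}\K(\f^n;X\otimes_{\wh{\k}}R'))$. This module is filtered by subquotients of
\[
H_{2+l}\bigl(\f^n;H^l_{\m}(X)\otimes_{\wh{\k}}R'\bigr),
\]
and only $l\le2$ occurs because $\f$ has length $4$. By local duality, the Matlis dual of $H^l_{\m}(X)$ is finitely generated of dimension at most $l$. So for $l\le2$, the module $H^l_{\m}(X)$ is killed by an element outside $P$. It follows that $\Phi_n(\k_1\otimes_{\k_0}R_0)$ is nearly zero over $\k_1$, and hence over $\k_0$.

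Finally, there is a $\k_0$-linear map $\k_1\to\k_0$ sending $1$ to some $c\ne0$. So $c$ kills the kernel of $\Phi_n(R_0)\to\Phi_n(\k_1\otimes_{\k_0}R_0)$, and $\Phi_n(R_0)$ is nearly zero. This contradicts Lemma \ref{lem-series}.
\end{proof}

\section{Adic Hochschild cohomology}

It remains to prove Theorem \ref{thm-hh}. Let $(A,\a)$ be an adic flat pair. Put $R=A\otimes_{\k}A$, $I=\a^e$ and $\wh{R}=A\wh{\otimes}_{\k}A$. Let $\f$ generate $I$, and write $\K_n=\K(\f^n;R)$.

We recall some facts on derived completion \cite[Tag 091N]{St}. The derived completion of a complex $X$ is $X^{\wedge}=\mathrm{R}\varprojlim(\K_n\otimes_RX)$. The map $\K_1\otimes_RX\to\K_1\otimes_RX^{\wedge}$ is an isomorphism. If $\K_1\otimes_RX=0$, then $\K_n\otimes_RX=0$ for all $n$, so $X^{\wedge}=0$. Every $I$-adically complete module is derived complete.

Let $Y$ be the cone of $R\to\wh{R}$. Then $Y^{\wedge}$ is the cone of $R^{\wedge}\to\wh{R}$. The Milnor sequences for $R^{\wedge}$ show that the homology of $Y^{\wedge}$ is built, by extensions, from exactly the modules
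\begin{equation}\label{eqn-lims}
\varprojlim H_j(\f^n;R)\quad\text{and}\quad{\varprojlim}^1H_j(\f^n;R),\qquad j>0.
\end{equation}

For an $A$-module $X$, let $E_X$ be the fiber of the action map $\wh{R}\Lo_RX\to X$, in the derived category of $\wh{R}$. Over $R$ this map is a retraction of $X\to\wh{R}\Lo_RX$, so $E_X\cong Y\Lo_RX$ over $R$. By adjunction, the restriction map
\begin{equation}\label{eqn-res}
\RHom_{\wh{R}}(X,M)\to\RHom_R(X,M)
\end{equation}
is an isomorphism if and only if $\RHom_{\wh{R}}(E_X,M)=0$.

\begin{proof}[Proof of Theorem \ref{thm-hh}(1)]
The ideal $I$ is weakly proregular by Theorem \ref{thm-positive}, Corollary \ref{cor-local} or Theorem \ref{thm-regular}. That this suffices is due to Shaul \cite{Sh1,Sh2}; we recall the reason. The modules \eqref{eqn-lims} vanish, so $\K_n\otimes_RY=0$ and $\K_n\otimes_RE_A=0$ for all $n$. Koszul complexes are self-dual up to shift, and $M\cong\mathrm{R}\varprojlim(\K_n\otimes_RM)$. Hence $\RHom_{\wh{R}}(E_A,M)=0$.
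\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hh}(2)]
Take the pair $(A,\a)$ of Theorem \ref{thm-generic}, with the notation of its proof, and let $\f=(u\otimes1,v\otimes1,1\otimes u,1\otimes v)$. The module $D=A/\a$ has a finite free resolution over $A$. If $\theta_A$ were an isomorphism, then so would be \eqref{eqn-res} for $X=M=D$. It is therefore enough to show that $\RHom_{\wh{R}}(E_D,D)\ne0$. Call a complex \emph{rational} if every element of $\k\setminus\p$ acts invertibly on its homology.

\emph{Step 1: $\K_1\otimes_RY$ is rational and nonzero.} By Lemma \ref{lem-tor}, the modules \eqref{eqn-lims} may be computed from the towers \eqref{eqn-torsum}. Each single summand of \eqref{eqn-torsum} is pro-zero, by Lemma \ref{lem-tor} and because $C_i\otimes_{\k}C_i$ is noetherian. So deleting finitely many summands does not change \eqref{eqn-lims}. An element of $\k\setminus\p$ acts invertibly on almost all summands. Hence $Y^{\wedge}$ is rational.

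Since $\varprojlim_n\prod_iT_{i,n}=0$, there is an injection
\[
\varprojlim_n\Bigl(\prod_iT_{i,n}\Big/\bigoplus_iT_{i,n}\Bigr)\hookrightarrow{\varprojlim_n}^1\bigoplus_iT_{i,n}.
\]
By \eqref{eqn-onto} we can choose $t_i\in T_{i,i}$ with nonzero image in $T_{i,1}$. The images of the $t_i$ in $T_{i,n}$, for $i\ge n$, define a nonzero element on the left. So $Y^{\wedge}\ne0$, and hence $\K_1\otimes_RY\cong\K_1\otimes_RY^{\wedge}$ is nonzero and rational.

\emph{Step 2: $Z=E_D\Lo_{\wh{R}}D$ is rational and nonzero.} The module $D$ is a direct summand of $\K_1\otimes_RD$. So $E_D\cong Y\Lo_RD$ is rational by Step 1, and therefore so is $Z$.

Over $\k$ we have $\K_1\cong D\Lo_{\k}D$, and $D\otimes_{\k}F=F$. So $\K_1\otimes_{\k}F$ has homology only in degree $0$, where it is $(R/I)\otimes_{\k}F=F$. Thus, over $R$,
\[
E_D\cong E_D\otimes_{\k}F\cong Y\Lo_RF\cong(\K_1\otimes_RY)\otimes_{\k}F\cong\K_1\otimes_RY\ne0.
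\]
Let $H$ be the nonzero homology module of $E_D$ of lowest homological degree. It is a submodule of some $\Tor_j^R(\wh{R},D)$, so $I$ kills it. Being rational, it is a module over $(\wh{R}/I\wh{R})\otimes_{\k}F=F$. Hence the lowest homology of $Z$ is $H\otimes_{\wh{R}}D=H\ne0$.

\emph{Step 3: $\RHom_D(F,D)\ne0$.} Otherwise, \eqref{eqn-glue} with $n=1$ would give $D\cong\prod_i\Ext^1_D(Q_{i,1},D)$. The $D$-module $D$ is indecomposable, since $\opn{Spec}D$ is irreducible. So $D$ would equal a single factor, say the $i$-th, and $\k\setminus\m_i$ would act invertibly on $D$. This is false, because $\m_lD\ne D$ for $l\ne i$.

Since $Z$ is rational, adjunction now gives
\[
\RHom_{\wh{R}}(E_D,D)\cong\RHom_D(Z,D)\cong\RHom_F\bigl(Z\otimes_DF,\RHom_D(F,D)\bigr).
\]
Let $H'$ be the nonzero cohomology module of $\RHom_D(F,D)$ of lowest degree. The cohomology of the right side in the lowest possible degree is $\opn{Hom}_F(H,H')$. This is nonzero, because $H$ and $H'$ are nonzero modules over the artinian local ring $F$.
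\end{proof}

\begin{rem}
Under the hypotheses of Theorem \ref{thm-hh}(1), we may apply \cite[Theorem 0.5]{Sh1} with $\widetilde{A}=A$ and $I=\a^e$. It gives
\[
\mathrm{L}\Lambda_{\a}\RHom_{A\otimes_{\k}A}(A,M\Lo_{\k}N)\cong\RHom_{A\wh{\otimes}_{\k}A}\bigl(A,\mathrm{L}\Lambda_{\a^e}(M\Lo_{\k}N)\bigr)
\]
for all complexes of $A$-modules $M$ and $N$, with no finite type assumption on $A/\a$.
\end{rem}

\end{document}
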